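\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{BOUNDING NEW PHYSICS IN $\mathbf{b \leftrightarrow s}$ TRANSITIONS
WITHOUT FLAVOUR SU(3)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The extraction of the $B_s$ mixing phase from $B_s\to J/\psi\phi$ is
  affected by a penguin amplitude. We show that this amplitude is
  bounded by the measured inclusive rate of $B\to J/\psi X$, through a
  positivity inequality that needs no flavour symmetry and no model of
  exclusive matrix elements. Evaluating the inclusive side at leading
  order and leading power, we find that the rate-averaged phase shift
  lies between $-8.8$ and $+5.4$~mrad. This range is more than twice as
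  narrow as the previous SU(3)-independent bound. It is also narrower
  than the $95\%$ interval obtained from $B_d\to J/\psi\rho^0$ in exact
  SU(3). Present data then give a New Physics phase
  $\phi_{B_s}=(-0.49\pm0.37\pm0.25)^\circ$, where the first error is
  Gaussian and the second is the half-width of the hadronic range.
\end{abstract}

\maketitle

The Standard Model (SM) predicts a small phase for the $B_s$ mixing
amplitude, fixed by the Cabibbo-Kobayashi-Maskawa (CKM)
matrix~\cite{CKM}. Models with Minimal Flavour Violation
(MFV)~\cite{mfv} and no new CP phases share this prediction, so any
departure from it would reveal a new source of CP violation. In 2008 the
UT\textit{fit} Collaboration combined the Tevatron data and found a New
Physics (NP) phase $\phi_{B_s}=(-19.9\pm5.6)^\circ$, with a second
solution farther from the SM~\cite{utfit}. The LHC experiments did not
confirm this effect~\cite{lhc}, and the phase of $B_s\to J/\psi\phi$ is
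now known to $14$~mrad~\cite{hflav,lhcbpipi}. At this accuracy the
measured phase can no longer be identified with the mixing phase. The
two differ by a shift $\Delta\phi$ due to a doubly Cabibbo-suppressed
penguin amplitude, which can imitate or conceal NP.

On the theoretical side, there are two main ways of constraining
$\Delta\phi$. The first relates it by flavour SU(3) to $b\to c\bar cd$
decays~\cite{su3,dfm}. The most precise result of this kind is
$\Delta\phi=5.0\pm4.6$~mrad, obtained by LHCb from
$B_d\to J/\psi\rho^0$~\cite{lhcbrho}. In their scan of SU(3) breaking the
central value moves within $\pm7.8$~mrad and the error grows up to
$6.9$~mrad. Moreover, the singlet component of the $\phi$, already a
concern in Ref.~\cite{utfit}, is not constrained by this control
mode~\cite{dfm}. The second way is dynamical. Building on
Refs.~\cite{bss,boos}, Frings, Nierste and Wiebusch reduced the up-quark
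loop to local operators and varied their exclusive matrix elements in
ranges suggested by $1/N_c$ counting~\cite{fnw}. They obtained
$|\Delta\phi|\le17$--$21$~mrad, depending on the polarization, which
exceeds the present experimental error. Smaller values have been found
in exclusive factorization calculations~\cite{pqcd} and from an estimate
of rescattering~\cite{gr}, under stronger dynamical assumptions.

In this Letter we replace the assumptions on exclusive matrix elements
by a sum rule. The tree and penguin amplitudes for all the final states
$J/\psi X$ form two vectors in a Hilbert space. The distance of the
second from a suitable multiple of the first is an inclusive quantity,
and no single channel can contribute more than the total. The bound is
strong because $J/\psi\phi$ is a large part of the inclusive rate.
Bounding an exclusive amplitude by an inclusive sum is a familiar idea
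for semileptonic form factors~\cite{bounds}, and our short-distance
coefficients are essentially those of Ref.~\cite{fnw}. To our knowledge
the application to the penguin shift is new.

As in Ref.~\cite{utfit}, we allow arbitrary NP in mixing and none in the
decay amplitudes, and write
\begin{equation}
  C_{B_s}e^{2i\phi_{B_s}}=\frac{M_{12}^{\rm full}}{M_{12}^{\rm SM}}\,,
  \qquad \phi_M=2\phi_{B_s}-2\beta_s\,.
  \label{eq:np}
\end{equation}
The sign of the mixing phase $\phi_M$ follows the LHC convention. With
$\lambda_p=V_{pb}V_{ps}^*$ and $k=\lambda_u/\lambda_c=|k|e^{-i\gamma}$,
unitarity gives $\beta_s=\arg(1+k^*)$. The amplitude for $\bar B\to f$
is proportional to $\cT_f+k\cP_f$, where $\cT_f$ is the matrix element of
\begin{equation}
  C_1Q_1^c+C_2Q_2^c+\sum_{i=3}^{10}C_iQ_i+C_{8g}Q_{8g}
  \label{eq:heff}
\end{equation}
in the basis of Ref.~\cite{bbns}, and $\cP_f$ is that of the same
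operator with $Q^c_{1,2}\to Q^u_{1,2}$. We normalize the amplitudes so
that their squares are branching fractions, and set $r_f=\cP_f/\cT_f$.
The phase measured in a CP eigenstate $f$ is $\phi_M+\Delta\phi_f$, with
\begin{equation}
  \Delta\phi_f=-\arg\frac{1+kr_f}{1+k^*r_f}\simeq\kappa\,\re r_f\,,
  \quad \kappa=2|k|\sin\gamma\,.
  \label{eq:shift}
\end{equation}
The error of the linear form is at most
$\kappa|k||r_f|^2/(1-|kr_f|)$, which is below $0.2$~mrad for the values
of $r_f$ found below.

Let $\cT$ and $\cP$ be the vectors of amplitudes for all final states
that contain a directly produced $J/\psi$, and let
$\|\cT\|^2=\sum_f|\cT_f|^2\equiv\cB_X$. Let $\Pi$ project on a sector of
these states. Consider a set $F$ of orthogonal states in that sector,
such as the three polarizations of $J/\psi\phi$, with
$\cB_F=\sum_{f\in F}|\cT_f|^2$ and rate fractions
$w_f=|\cT_f|^2/\cB_F$. For any complex number $z$, dropping the states
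outside $F$ gives
\begin{equation}
  \cB_F\sum_{f\in F}w_f|r_f-z|^2
  =\sum_{f\in F}|\cP_f-z\cT_f|^2
  \le\|\Pi(\cP-z\cT)\|^2 .
  \label{eq:bessel}
\end{equation}
By the Cauchy-Schwarz inequality, the average $r_F=\sum_fw_fr_f$ obeys
\begin{equation}
  |r_F-z|\le\frac{\|\Pi(\cP-z\cT)\|}{\sqrt{\cB_F}}\,.
  \label{eq:cs}
\end{equation}
These relations are exact. They hold for any strong phases, any
rescattering into $F$ and any flavour composition of the $\phi$.

The numerator of Eq.~(\ref{eq:cs}) is the square root of an inclusive
rate, computed with the Hamiltonian $\cP-z\cT$. We evaluate it with the
standard factorization formula for inclusive charmonium
production~\cite{bbl,bmr},
\begin{equation}
  \Gamma(B\to J/\psi X)=\sum_n\hat\Gamma(b\to c\bar c[n]+x)\,
  \langle\mathcal{O}^{J/\psi}[n]\rangle\,,
  \label{eq:nrqcd}
\end{equation}
which holds up to corrections of order $\Lambda_{\rm QCD}/m_{b,c}$. Here
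$\hat\Gamma$ is a perturbative rate. Through relative order $v^4$ in the
charm velocity, the sum runs over $n={}^3S_1^{(1)}$, ${}^3S_1^{(8)}$,
${}^1S_0^{(8)}$ and ${}^3P_J^{(8)}$. We shall not need the values of the
octet matrix elements. At leading order these states are created by
\begin{align}
  O_1&=(\bar sb)_{V-A}\,(\bar cc)_V && [{}^3S_1^{(1)}],\nonumber\\
  O_V&=(\bar sT^ab)_{V-A}\,(\bar cT^ac)_V && [{}^3S_1^{(8)}],\\
  O_A&=(\bar sT^ab)_{V-A}\,(\bar cT^ac)_A &&
  [{}^1S_0^{(8)},{}^3P_1^{(8)}].\nonumber
\end{align}
We split $O_V=O_{\rm L}+O_{\rm T}$ according to whether the $c\bar c$
pair is longitudinal or transverse. Different $n$ do not interfere in
Eq.~(\ref{eq:nrqcd}). By rotational invariance, neither do different
helicities of the pair once the $J/\psi$ spin is summed over. Hence
\begin{equation}
  \Big\|\sum_jc_jO_j\Big\|^2=\sum_jN_j|c_j|^2,\qquad
  j=1,{\rm L},{\rm T},A,
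  \label{eq:diag}
\end{equation}
for arbitrary coefficients $c_j$. Each $N_j=\|O_j\|^2$ is a norm and is
therefore non-negative.

A Fierz rearrangement of Eq.~(\ref{eq:heff}) gives
\begin{align}
  \cT&=t_1O_1+t_{\rm L}O_{\rm L}+t_{\rm T}O_{\rm T}-t_AO_A\,,\nonumber\\
  \cP&=p_1O_1+p_{\rm L}O_{\rm L}+p_{\rm T}O_{\rm T}-p_AO_A\,.
\end{align}
In terms of $c_V=2(C_4+C_6+C_8+C_{10})$, the coefficients are
\begin{align}
  p_1&=C_3+C_5+C_7+C_9+c_V/6\,,\nonumber\\
  p_A&=2(C_4-C_6-C_8+C_{10})\,,\nonumber\\
  p_{\rm L,T}&=c_V+\frac{\alpha_s}{2\pi}
  \left[C_1G-2C_{8g}h_{\rm L,T}\right],\label{eq:coef}\\
  t_{\rm L,T}&=2C_1+c_V\,,\qquad t_A=2C_1+p_A\,.\nonumber
\end{align}
The function
\begin{equation}
  G=\frac23\left(\ln\frac{q^2}{\mu^2}-\frac23-i\pi\right),
  \qquad q^2=m_\psi^2\,,
\end{equation}
is the up-quark loop in the NDR scheme~\cite{bss,fnw}. The dipole factors
are $h_{\rm L}=1$ and $h_{\rm T}=m_b^2/q^2$, as in
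$b\to s\ell^+\ell^-$~\cite{llst}. We have kept the leading contribution
of $Q_1^u$ and $Q_{8g}$ to $\cP$ and dropped all other $O(\alpha_s)$ and
$O(\alpha)$ matrix elements.

The singlet coefficient, $t_1=C_2+C_1/3+p_1$ at lowest order, is
positive but small, and receives large corrections~\cite{bmr}. We
therefore leave its modulus free and assume only that
\begin{equation}
  -114^\circ\le\arg t_1\le58^\circ .
  \label{eq:t1}
\end{equation}
The cost of dropping this assumption is given later. The singlet norm is
fixed by the $J/\psi$ decay constant:
\begin{equation}
  N_1=\frac{\tau_BG_F^2|\lambda_c|^2f_\psi^2m_b^3}{16\pi}
  (1-x)^2(1+2x)=0.12\,,
\end{equation}
for $x=m_\psi^2/m_b^2$, $m_b=4.8$~GeV, $f_\psi=0.41$~GeV and
$\tau_B=1.57$~ps.

\begin{table}[t]
\begin{center}
\begin{tabular}{lrrr}
\hline
$\mu$ [GeV] & $2.1$ & $4.2$ & $8.4$\\
\hline
$\alpha_s$ & $0.286$ & $0.224$ & $0.186$\\
$C_1$ & $1.137$ & $1.081$ & $1.045$\\
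$C_2$ & $-0.295$ & $-0.190$ & $-0.113$\\
$C_3+C_5$ & $0.031$ & $0.023$ & $0.016$\\
$C_4$ & $-0.051$ & $-0.036$ & $-0.025$\\
$C_6$ & $-0.065$ & $-0.042$ & $-0.027$\\
$(C_7+C_9)/\alpha$ & $-1.349$ & $-1.265$ & $-1.184$\\
$C_8/\alpha$ & $0.096$ & $0.060$ & $0.039$\\
$C_{10}/\alpha$ & $0.331$ & $0.223$ & $0.144$\\
$C_{8g}$ & $-0.169$ & $-0.151$ & $-0.136$\\
\hline
$\re r_{\rm L}$ & $-0.1007$ & $-0.0864$ & $-0.0745$\\
$\re r_{\rm T}$ & $-0.0901$ & $-0.0788$ & $-0.0688$\\
$\im r_{\rm L,T}$ & $-0.0529$ & $-0.0401$ & $-0.0326$\\
$r_A$ & $0.0137$ & $0.0067$ & $0.0027$\\
$p_1$ & $-0.0170$ & $-0.0121$ & $-0.0100$\\
\hline
$\re z$ & $-0.0435$ & $-0.0399$ & $-0.0359$\\
$\im z$ & $-0.0265$ & $-0.0201$ & $-0.0163$\\
$R_8$ & $0.0630$ & $0.0507$ & $0.0419$\\
$R_1$ & $0.0667$ & $0.0475$ & $0.0392$\\
$R$ & $0.0917$ & $0.0694$ & $0.0574$\\
\hline
\end{tabular}
\end{center}
\caption{Wilson coefficients of Ref.~\cite{bbns} (NDR scheme,
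$\alpha=1/129$) and the quantities derived from them.}
\label{tab:sd}
\end{table}

The three octet ratios $r_j=p_j/t_j$ contain no hadronic parameter. We
choose
\begin{equation}
  z=\frac{r_{\rm L}+r_A}{2}\,,\qquad R_8=\frac{|r_{\rm L}-r_A|}{2}\,.
\end{equation}
Table~\ref{tab:sd} shows that $|r_j-z|\le R_8$ for $j={\rm L},{\rm T},A$
and that $|z|<R_8$. It also shows that $p_1<0$ and
$24^\circ<\arg(-z)<32^\circ$, so Eq.~(\ref{eq:t1}) implies
$\re(p_1zt_1)\ge0$. Equation~(\ref{eq:diag}) then gives
\begin{align}
  \|\cP-z\cT\|^2&=N_1|p_1-zt_1|^2
  +\sum_{j\ne1}N_j|t_j|^2|r_j-z|^2\nonumber\\
  &\le N_1p_1^2+R_8^2\sum_jN_j|t_j|^2=R^2\,\cB_X\,,
  \label{eq:norm}
\end{align}
where
\begin{equation}
  R^2=R_8^2+R_1^2\,,\qquad R_1^2=N_1p_1^2/\cB_X\,.
\end{equation}
The unknown octet norms have been eliminated in favour of the measured
inclusive rate.

Discrete symmetries give a further factor of two. The states reached
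from a $B_s$ can be classified by charge conjugation $C$, with $C=+1$ for
$J/\psi\phi$. For any of the vectors above, the difference between the
squared norms in the two sectors is the overlap of the vector with its
$C$ image. The vector contains an $s$ quark of energy
$E=(m_b^2-m_\psi^2)/(2m_b)\simeq1.4$~GeV and a soft spectator $\bar s$.
Its image contains an energetic $\bar s$ and a soft $s$. The overlap
requires a spectator of energy $E$ and vanishes at leading power in
$\Lambda_{\rm QCD}/E$. Each sector therefore carries half of
Eq.~(\ref{eq:norm}). For $B_d\to J/\psi K^0$, a state of definite parity,
the same conclusion follows by using parity in place of $C$. In that case
the image contains a right-handed $s$ quark, and the overlap vanishes for
$m_s\to0$. Inserting this in Eqs.~(\ref{eq:cs}) and (\ref{eq:shift}), we
obtain our main result for the rate-averaged shift:
\begin{equation}
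  \left|\Delta\phi_F-\kappa\,\re z\right|\le
  \kappa R\sqrt{\frac{\cB_X}{2\cB_F}}\;.
  \label{eq:main}
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{lcc}
\hline
$\phi(J/\psi\phi)$ [mrad] & $-60\pm14$ & \cite{hflav}\\
$\phi(J/\psi\pi^+\pi^-)$ [mrad] & $-46\pm31$ & \cite{lhcbpipi}\\
\hline
$\cB_X\times10^3$ & $7.8\pm0.4$ & \cite{pdg}\\
$\cB(B_s\to J/\psi\phi)\times10^3$ & $1.0$ & \cite{pdg}\\
$w_0,\ w_\parallel,\ w_\perp$ & $0.52,\ 0.23,\ 0.25$ & \cite{pdg}\\
$\cB(B_s\to J/\psi\pi^+\pi^-)\times10^3$ & $0.20$ & \cite{pdg}\\
$\cB(B_d\to J/\psi K^0)\times10^3$ & $0.89$ & \cite{pdg}\\
\hline
$|V_{ub}|\times10^3$ & $3.82\pm0.20$ & \cite{pdg}\\
$|V_{cb}|\times10^3$ & $41.1\pm1.2$ & \cite{pdg}\\
$|V_{us}|$ & $0.225$ & \cite{pdg}\\
$\gamma$ [$^\circ$] & $65.7\pm3.0$ & \cite{pdg}\\
\hline
\end{tabular}
\end{center}
\caption{Experimental input. Exclusive branching fractions are rounded.}
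\label{tab:input}
\end{table}

The experimental input is collected in Table~\ref{tab:input}. For $\cB_X$
we take the direct $B\to J/\psi X$ rate measured at the $\Upsilon(4S)$.
Its use for the $B_s$ rests on the spectator independence of
Eq.~(\ref{eq:nrqcd}). It is a slight overestimate, since it includes
$b\to d$ decays and the $B_s$ has a shorter lifetime. We identify $\cB_X$
and $\cB_F$ with CP-averaged rates. This is accurate to $1\%$ in the
amplitudes, because Eq.~(\ref{eq:norm}) itself limits the term $k\cP$.
The effect of $\Delta\Gamma_s$ on the exclusive rates, which changes the
bounds by at most $3\%$, is neglected. The CKM parameters come from
tree-level decays, so they are unaffected by NP in mixing. They give
$|k|=0.0215$, $\kappa=39.2$~mrad and $2\beta_s=38.8\pm2.5$~mrad.

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
Final state & $\mu=4.2$ GeV & $\mu=2.1$ GeV & Ref.~\cite{fnw}\\
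\hline
$J/\psi\phi$, average & $-1.6\pm5.4$ & $-1.7\pm7.1$ & $\pm18.0$\\
$(J/\psi\phi)_0$ & $-1.6\pm7.5$ & $-1.7\pm9.8$ & $\pm16.9$\\
$(J/\psi\phi)_\parallel$ & $-1.6\pm11.2$ & $-1.7\pm14.8$ & $\pm21.3$\\
$(J/\psi\phi)_\perp$ & $-1.6\pm10.7$ & $-1.7\pm14.2$ & $\pm17.3$\\
$J/\psi\pi^+\pi^-$ & $-1.6\pm12.0$ & $-1.7\pm15.9$ & --\\
$B_d\to J/\psi K^0$ & $-1.6\pm5.7$ & $-1.7\pm7.5$ & $\pm11.9$\\
\hline
\end{tabular}
\end{center}
\caption{Allowed ranges for $\Delta\phi$ in mrad, from
Eq.~(\ref{eq:main}). These are limits, not standard deviations. We adopt
the column $\mu=2.1$~GeV. The first entry of the last column is the
rate-weighted mean of the three below it.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} gives the resulting ranges. The lowest scale
yields the weakest bound and contains the ranges at the other two scales,
so we adopt it throughout. For $B_s\to J/\psi\phi$ we find
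\begin{equation}
  -8.8~{\rm mrad}\le\Delta\phi\le5.4~{\rm mrad}\,.
  \label{eq:range}
\end{equation}
Parametric errors affect the half-width by about $7\%$. The range is
$2.4$ times narrower than the tightest $J/\psi\phi$ limit of
Ref.~\cite{fnw}, which already includes such errors. Each polarization
is also better constrained separately, and so is the shift of $2\beta$
in $B_d\to J/\psi K^0$. The full width of Eq.~(\ref{eq:range}), $14$~mrad,
is smaller than that of the $95\%$ interval $[-4,14]$~mrad implied by
Ref.~\cite{lhcbrho} in exact SU(3). Unlike that interval, it covers the
singlet part of the $\phi$.

The experimental averages assume one phase common to all polarizations,
as do the SU(3) results quoted above. Under the same assumption,
$J/\psi\phi$ alone gives
\begin{equation}
  2\phi_{B_s}=(-19.5\pm14.2\pm7.1)~{\rm mrad}\,,
\end{equation}
where the first error includes that of $\beta_s$ and the second is the
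hadronic half-width. We add the latter linearly to $1.96$ standard
deviations, which ensures at least $95\%$ coverage for any shift in the
allowed range. This gives $\phi_{B_s}\in[-1.56,0.44]^\circ$. The same
data with the tightest limit of Ref.~\cite{fnw} would give
$[-1.89,0.67]^\circ$.

Treating the two measurements in Table~\ref{tab:input} as uncorrelated,
their weights are $0.831$ and $0.169$ and their average is
$-57.6\pm12.8$~mrad. The hadronic half-widths add linearly with these
weights to $8.6$~mrad. We obtain
\begin{align}
  \phi_{B_s}&=(-0.49\pm0.37\pm0.25)^\circ\,,\label{eq:final}\\
  \phi_{B_s}&\in[-1.47,0.49]^\circ\quad\text{at }95\%\,,\nonumber
\end{align}
in agreement with the SM. The mixing phase is
$\phi_M=(-3.2\pm0.7\pm0.5)^\circ$. Its $95\%$ interval is as narrow as
that of the global fit $\phi_M=(-3.72^{+1.03}_{-0.97})^\circ$, which
assumes exact SU(3) and uses somewhat older data~\cite{dfm}.

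We now examine the stability of Eq.~(\ref{eq:range}). While
Eq.~(\ref{eq:cs}) is exact, its right-hand side has been evaluated at
leading order and leading power, and relies on quark-hadron duality for
hadronic masses up to $2.3$~GeV. Corrections that only rescale the octet
norms $N_j$ drop out of Eq.~(\ref{eq:norm}). Corrections to the ratios
$r_j$ and to $p_1$ are estimated by the scale variation. The remaining
approximations can be relaxed one at a time.

First, the vector and axial octet states may overlap beyond leading
order. If the modulus of their normalized overlap is at most $\omega$,
the squared norm of any octet vector lies between $1-\omega$ and
$1+\omega$ times its diagonal value. Then $R_8^2$ is multiplied by at most
$(1+\omega)/(1-\omega)$. For $\omega=0.3$ the half-width grows from $7.1$
to $8.4$~mrad.

Second, we may drop Eq.~(\ref{eq:t1}). Since $|z|<R_8$, we have
$\|\cP-p_1O_1-z\cT\|\le R_8\sqrt{\cB_X}$ for any $t_1$. The triangle
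inequality then replaces $R$ by $R_8+R_1$, giving $10.0$~mrad.

Third, the equal sharing between the $C$ sectors is probably the least
accurate step, because $E$ is not very large. Discarding it altogether
also gives $10.0$~mrad. Even with the second and third relaxations
applied together, the half-width is $14.2$~mrad, still below that of
Ref.~\cite{fnw}.

Fourth, $\cP$ also contains processes in which the $u\bar u$ pair
survives and a gluon of virtuality $m_\psi^2$ creates the charm pair. We
have neglected them on the basis of the following order-of-magnitude
estimate. Relative to the ${}^3S_1^{(8)}$ term, their rate scales as
$|4\pi\alpha_sC_1/(p_{\rm L}m_\psi^2)|^2\simeq3~{\rm GeV}^{-4}$ times a
phase-space factor. This factor is $(m_b-m_\psi)^4/(1024\pi^4)$ for
$b\to su\bar u\,J/\psi$, and $f_{B_s}^2(m_{B_s}-m_\psi)^2/(16\pi^2)$ for
weak annihilation. The products are about $3\times10^{-4}$ and
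$5\times10^{-3}$, which leaves ample room for colour and spin factors.

Finally, the phase may depend on the polarization. Equation
(\ref{eq:main}) then still holds for the rate-weighted phase and for each
polarization separately. A fit that returns $\sum_fu_f\phi_f$ with other
weights, $\sum_fu_f=1$, is also covered: by Eq.~(\ref{eq:bessel}) the
half-width is multiplied by $(\sum_fu_f^2/w_f)^{1/2}$. This factor is at
most $1.12$ if each $u_f$ is within $50\%$ of $w_f$. We have not
determined the weights of the published fits. Experiments could remove
the issue by quoting the rate-weighted phase.

The method can be tested in $b\to c\bar cd$ decays, where the penguin is
not suppressed. For $B_d\to J/\psi\rho^0$ the inclusive rate is
$|V_{cd}/V_{cs}|^2\cB_X$. The spectator argument used for $C$ applies to
isospin as well, so the sector with $C=+1$ and $I=1$ carries one quarter
of it. With $\cB(B_d\to J/\psi\rho^0)=2.55\times10^{-5}$~\cite{pdg}, we
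predict approximately $-0.23\le\re r\le0.14$. The LHCb
result~\cite{lhcbrho} corresponds to $\re r\simeq0.13\pm0.12$. This is
compatible with the prediction, and a more precise measurement could
contradict it.

In this Letter we have bounded the penguin shift of the $B_s$ mixing
phase by an inclusive rate. In $B_s\to J/\psi\phi$, the hadronic
uncertainty obtained without SU(3) falls from above the experimental
error to half of it. The gain in the overall interval for $\phi_{B_s}$ is
more modest, since the experimental error now dominates. The evaluation
of the inclusive norm is not a rigorous QCD bound, but it can be improved
systematically. The next step is the $O(\alpha_s)$ calculation of the
off-diagonal terms in Eq.~(\ref{eq:diag}) and of the coefficients in
Eq.~(\ref{eq:coef}). A measurement of the direct $B_s\to J/\psi X$ rate
would test spectator independence.

Present data require no CP violation in $B_s$ mixing beyond the CKM
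phase, and are consistent with MFV. Should the average in $J/\psi\phi$
remain near $-60$~mrad as its error shrinks, Eq.~(\ref{eq:range}) shows
that SM penguins could account for less than half of its distance from
$-2\beta_s$.

\begin{thebibliography}{99}

\bibitem{CKM} N.~Cabibbo, Phys. Rev. Lett. {\bf 10}, 531 (1963);
M.~Kobayashi and T.~Maskawa, Prog. Theor. Phys. {\bf 49}, 652 (1973).

\bibitem{mfv} G.~D'Ambrosio, G.~F.~Giudice, G.~Isidori and A.~Strumia,
Nucl. Phys. B {\bf 645}, 155 (2002).

\bibitem{utfit} M.~Bona {\it et al.} (UT\textit{fit}), arXiv:0803.0659.

\bibitem{lhc} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 132},
051802 (2024); G.~Aad {\it et al.} (ATLAS), Eur. Phys. J. C {\bf 81}, 342
(2021); A.~Hayrapetyan {\it et al.} (CMS), arXiv:2412.19952.

\bibitem{hflav} World average for $J/\psi\phi$, as quoted in
arXiv:2608.14119; see also Heavy Flavour Averaging Group, averages for
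PDG 2026, doi:10.5281/zenodo.19446771.

\bibitem{lhcbpipi} R.~Aaij {\it et al.} (LHCb), arXiv:2608.14119;
L.~Foreman, arXiv:2610.26188.

\bibitem{su3} R.~Fleischer, Phys. Rev. D {\bf 60}, 073008 (1999);
M.~Ciuchini, M.~Pierini and L.~Silvestrini, Phys. Rev. Lett. {\bf 95},
221804 (2005); S.~Faller, R.~Fleischer and T.~Mannel, Phys. Rev. D
{\bf 79}, 014005 (2009); M.~Jung, Phys. Rev. D {\bf 86}, 053008 (2012).

\bibitem{dfm} K.~De~Bruyn, R.~Fleischer and E.~Malami, arXiv:2505.06102;
R.~Fleischer, arXiv:2609.29314.

\bibitem{lhcbrho} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett.
{\bf 137}, 031803 (2026), arXiv:2601.15646.

\bibitem{bss} M.~Bander, D.~Silverman and A.~Soni, Phys. Rev. Lett.
{\bf 43}, 242 (1979).

\bibitem{boos} H.~Boos, T.~Mannel and J.~Reuter, Phys. Rev. D {\bf 70},
036006 (2004).

\bibitem{fnw} P.~Frings, U.~Nierste and M.~Wiebusch, Phys. Rev. Lett.
{\bf 115}, 061802 (2015), arXiv:1503.00859.

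\bibitem{pqcd} H.-n.~Li and S.~Mishima, arXiv:hep-ph/0610120; X.~Liu,
W.~Wang and Y.~Xie, Phys. Rev. D {\bf 89}, 094010 (2014).

\bibitem{gr} M.~Gronau and J.~L.~Rosner, Phys. Lett. B {\bf 672}, 349
(2009).

\bibitem{bounds} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev.
Lett. {\bf 74}, 4603 (1995); I.~Bigi, M.~Shifman, N.~Uraltsev and
A.~Vainshtein, Phys. Rev. D {\bf 52}, 196 (1995).

\bibitem{bbns} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda,
Nucl. Phys. B {\bf 606}, 245 (2001), arXiv:hep-ph/0104110.

\bibitem{bbl} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D
{\bf 51}, 1125 (1995); P.~Ko, J.~Lee and H.~S.~Song, Phys. Rev. D
{\bf 53}, 1409 (1996).

\bibitem{bmr} M.~Beneke, F.~Maltoni and I.~Z.~Rothstein, Phys. Rev. D
{\bf 59}, 054003 (1999), arXiv:hep-ph/9808360.

\bibitem{llst} K.~S.~M.~Lee, Z.~Ligeti, I.~W.~Stewart and F.~J.~Tackmann,
Phys. Rev. D {\bf 75}, 034016 (2007).

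\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).

\end{thebibliography}

\end{document}
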